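\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CZ}{\mathbb{C}}
\newcommand{\PZ}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Sn}{\mathfrak{S}_n}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
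\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Curves of low degree and their secant varieties]
{Geometric syzygies of general curves of low degree and their secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for a general nonspecial curve of genus $g$ and degree at most
$2g+q-1$, a linear syzygy space of the $q$-th secant variety is spanned by
scrollar syzygies as soon as it contains a nonzero one, and we determine when
this happens. The spanning theorem also applies to general Prym-canonical
curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PZ^r$ be a smooth curve of genus $g$, embedded by a complete
linear system $|L|$. Let $\Sec_q$ be the closure of the union of the spans of
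$q$ points of $C$, so that $\Sec_1=C$. A decomposition $L=A+B$ with
$h^0(A)=q+1$ gives a matrix of linear forms whose maximal minors vanish on
$\Sec_q$. The Eagon--Northcott complex of this matrix then gives linear
syzygies of $\Sec_q$, which are called {\sl scrollar}. For $q=1$ they are the
simplest of the geometric syzygies of Green and Lazarsfeld \cite{GL}. We study
the question of von Bothmer and Hulek \cite{BH} in the following strong form.

\begin{question}\label{q-main}
Is every linear syzygy of $\Sec_q$ a sum of scrollar syzygies?
\end{question}

Von Bothmer and Hulek gave a positive answer for elliptic normal curves and all
$q$. In higher genus most results concern the curve itself, or only the
equations of its secant varieties. Quadrics of rank at most four span all
quadrics through $C$ if $\deg L\ge 2g+2$, by Saint-Donat \cite{SD}, and if $C$
is canonical, by Green \cite{Green}. Kemeny \cite{Kemeny} proved that all
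linear syzygy spaces of a general canonical curve are spanned by scrollar
syzygies; see also \cite{KW}. For arbitrary $q$, Ein, Niu and Park \cite{ENP}
showed that the first $p$ steps of the resolution of $\Sec_q$ are linear if
$\deg L\ge 2g+p+2q-1$. Agostini and Park \cite{AP} proved the conjecture of
Eisenbud, Koh and Stillman \cite{EKS}: the ideal of $\Sec_q$ is generated by
the minors of a single matrix if $\deg L\ge\min\{4g+2q,\,3g+3q+1\}$. In large
degree the shape of the Betti diagram of $\Sec_q$ is described in \cite{CKP},
and the Betti numbers of a general curve are computed in \cite{LLP}.

In this paper we answer Question \ref{q-main} in low degree, for all secant
varieties and all steps of the linear strand. Here the line bundles $A$ are
special, so that Brill--Noether theory decides whether there are any scrollar
syzygies at all. We show that this is the only obstruction. Write $K_{p,q}$ for
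the $p$-th space in the linear strand of $\Sec_q$. Thus $K_{1,q}$ is the space
of equations of degree $q+1$, and $K_{2,q}$ is the space of linear relations
among them.

\begin{thm}\label{t-intro}
Let $p,q\ge1$. Let $C$ be a Petri curve of genus $g$ and $L$ a general line
bundle with $g+3\le\deg L\le 2g+q-1$. If
\begin{equation}\label{e-bound}
   \deg L\ \ge\ 2g+p+2q-1-\frac{g}{q+1},
\end{equation}
then $K_{p,q}$ is nonzero and is spanned by scrollar syzygies. Otherwise
$K_{p,q}$ contains no nonzero scrollar syzygy.
\end{thm}

The threshold lies exactly $g/(q+1)$ below the bound of Ein, Niu and Park. For
$p=q=1$ the theorem shows that quadrics of rank at most four span all quadrics
through $C$ for $\frac32g+2\le\deg L\le 2g$.

We prove three further statements. First, for the spanning statement the
generality of $L$ can be replaced by an explicit condition: it is enough that
$L$ is nonspecial and $(p+2q-2)$-very ample (Theorem \ref{t-main}). This covers
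general Prym-canonical curves, and general paracanonical curves of any level,
whenever $g\ge(q+1)(p+2q+1)$. Secondly, if the inequality \eqref{e-bound} is
strict, then $K_{p,q}^*$ is the full space of sections of an explicit vector
bundle on a Brill--Noether variety (Theorem \ref{t-psi}). So the family of
scrollar syzygies is mapped by a complete linear system, which by \cite{BH} is
rarely the case for elliptic curves. Thirdly, we obtain a closed formula for
$\dim K_{p,q}$ (Corollary \ref{c-betti}).

Our results concern the linear strand only. The method needs $L$ to be
nonspecial, and it does not settle Question \ref{q-main} for the higher secant
varieties of canonical curves.

As in \cite{BH}, and earlier in \cite{Green}, we treat all scrolls at once over
the Jacobian. As in \cite{Voisin} and \cite{EL}, we regard syzygies as sections
on a product of copies of $C$. Mukai's computation of the Fourier transform of
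a principal polarization \cite{Mukai} links the two pictures; for related
transforms see \cite{Polishchuk}. We then pass from the Jacobian to the
Brill--Noether variety by choosing one section of $A$ at a time, as in Jiang's
work on flags of complexes \cite{Jiang1,Jiang2}. Our complex has nonpositive
rank, so each choice produces error terms. The main point of the paper is that
these have no cohomology in degrees below the Brill--Noether number.

Sections \ref{s-notation}, \ref{s-strands} and \ref{s-geometric} fix the
notation and describe linear and scrollar syzygies as sections on $C^n$.
Section \ref{s-poincare} moves the problem to the Jacobian. Section
\ref{s-flags} contains the vanishing theorem for the error terms, and Section
\ref{s-main} the proof of Theorem \ref{t-intro}. In Section \ref{s-psi} we
identify $K_{p,q}^*$ and compute its dimension. Paracanonical curves are treated
in Section \ref{s-para}.

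\section{Notation}\label{s-notation}

We work over $\CZ$. The curve $C$ is smooth and projective of genus $g\ge2$,
with canonical bundle $K_C$. Line bundles on $C$ are written additively. The
line bundle $L$ is very ample and nonspecial, and $W=H^0(L)$. We fix $p,q\ge1$
and put
\[
  n=p+q,\qquad d=h^0(L)-n,\qquad s=g-1-d,\qquad \xi=L-K_C .
\]
Then $\chi(L-A)=n$ for every line bundle $A$ of degree $d$, and $\deg\xi=n-s$.
The Brill--Noether number of a $g^q_d$ is
\[
  \rho=g-(q+1)(s+q+1).
\]
Inequality \eqref{e-bound} says that $\rho\ge0$, and
\begin{equation}\label{e-degree}
  \deg L\le 2g+q-1\quad\Longleftrightarrow\quad p\le s+1 .
\end{equation}

We say that $L$ {\sl separates $m$ points} if $h^1(L-D)=0$ for all effective
divisors $D$ of degree at most $m$. This means that $L$ is nonspecial and
$(m-1)$-very ample.

A {\sl Petri curve} is a curve on which all maps
$H^0(A)\otimes H^0(K_C-A)\to H^0(K_C)$ are injective. A general curve has this
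property \cite{Gieseker}. On a Petri curve the variety $G^j_d$ of linear series
is nonempty and smooth of pure dimension $g-(j+1)(g-d+j)$ if this number is
nonnegative, and is empty otherwise \cite[Ch.~V]{ACGH}.

Complexes are cochain complexes, and $H^i$ denotes hypercohomology. The
symmetric group acts on tensor powers of a bounded complex $\sP$ of vector
bundles with the usual sign rule. The complexes $S^a\sP$ and $\Lambda^a\sP$ are
the direct summands of $\sP^{\otimes a}$ defined by the symmetrizer and the
antisymmetrizer. They are zero for $a<0$.

\section{Linear strands}\label{s-strands}

Let $I\subset S^\bullet W$ be the ideal of $\Sec_q$. We regard elements of
$W^{\otimes j}$ as sections of $L^{\boxtimes j}$ on $C^j$, and polynomials as
symmetric tensors.

\begin{lem}\label{l-ideal}
We have $I_j=0$ for $j\le q$. Every element of $I_{q+1}$ vanishes on all
diagonals of $C^{q+1}$.
\end{lem}

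\begin{proof}
Let $P\in I_j$, and let $x_1,\dots,x_q$ be points of the affine cone over $C$.
Then $P(\sum t_ix_i)=0$ for all $t_i$. Take the coefficient of $t_1\cdots t_j$
if $j\le q$, and that of $t_1^2t_2\cdots t_q$ if $j=q+1$.
\end{proof}

By Koszul cohomology, the spaces $K_{p,q}=\Tor_{p-1}(I,\CZ)_{p+q}$ which make
up the linear strand of minimal degree are therefore
\[
  K_{p,q}=\ker\bigl(\Lambda^{p-1}W\otimes I_{q+1}\to
                    \Lambda^{p-2}W\otimes S^{q+2}W\bigr).
\]
By Schur--Weyl duality there is an idempotent $e\in\CZ[\Sn]$ with
\[
  eV^{\otimes n}=\ker\bigl(\Lambda^{p-1}V\otimes S^{q+1}V\to
                    \Lambda^{p-2}V\otimes S^{q+2}V\bigr)
\]
for all vector spaces $V$. This kernel is the Schur module of the partition
$\nu=(q+1,1^{p-1})$. Hence $e$ is primitive of type $\nu$: for any
representation $Y$ of $\Sn$, the dimension of $eY$ is the multiplicity in $Y$
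of the irreducible representation of type $\nu$. We denote the conjugate
partition by
\[
  \mu=(\mu_1,\dots,\mu_{q+1})=(p,1,\dots,1).
\]
Let $\Delta\subset C^n$ be the sum of all diagonals, and put
\[
  \sL=L^{\boxtimes n}(-\Delta),\qquad Z=H^0(C^n,\sL)\subset W^{\otimes n}.
\]
The group $\Sn$ acts on $\sL$ as on a subsheaf of $L^{\boxtimes n}$.

\begin{lem}\label{l-KZ}
$K_{p,q}\subset eZ$.
\end{lem}

\begin{proof}
Let $\gamma=\gamma(z_1,\dots,z_{p-1};x_0,\dots,x_q)$ be an element of
$K_{p,q}$. Then $e\gamma=\gamma$, and we must show that $\gamma$ vanishes on
$\Delta$. It vanishes for $z_i=z_j$ since it is alternating in the $z_i$, and
for $x_i=x_j$ by Lemma \ref{l-ideal}. If $p\ge2$, the cycle condition reads
\[
  \sum_{i=0}^{q+1}\gamma(z_1,\dots,z_{p-2},x_i;\,
       x_0,\dots,\widehat{x_i},\dots,x_{q+1})=0 .
\]
Set $x_{q+1}=x_0$. The terms with $1\le i\le q$ vanish. The other two are both
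equal to $\gamma(z_1,\dots,z_{p-2},x_0;x_0,\dots,x_q)$. So $\gamma$ also
vanishes for $z_i=x_j$.
\end{proof}

\section{Geometric syzygies}\label{s-geometric}

Let $A$ be a line bundle with $h^0(A)=q+1\le h^0(L-A)$. The multiplication
$H^0(A)\otimes H^0(L-A)\to W$ is a $1$-generic matrix of linear forms. It has
rank at most one on $C$, hence rank at most $q$ on $\Sec_q$. Its maximal minors
define a scroll $X_A\supset\Sec_q$ of the expected codimension \cite{Eisenbud},
which is resolved by the Eagon--Northcott complex. This gives a subspace
\[
  K_{p,q}(X_A)\cong S^{p-1}H^0(A)\otimes\Lambda^{q+1}H^0(A)
       \otimes\Lambda^nH^0(L-A)
\]
of $K_{p,q}$. It is nonzero if and only if $h^0(L-A)\ge n$.

\begin{defn}[\cite{BH}]
An element of $K_{p,q}$ is {\sl scrollar} if it lies in $K_{p,q}(X_A)$ for some
such $A$.
\end{defn}

For any line bundle $A$ define
\begin{align*}
  \beta_A\colon H^0(A)^{\otimes n}\otimes\Lambda^nH^0(L-A)&\to Z,\\
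  u_1\otimes\dots\otimes u_n\otimes t_1\wedge\dots\wedge t_n&\mapsto
  u_1(x_1)\cdots u_n(x_n)\det\bigl(t_j(x_i)\bigr).
\end{align*}
For $w\in\Sn$ we have $w\beta_A(u\otimes t)=\sgn(w)\beta_A(wu\otimes t)$. In
particular the image $Z_A$ of $\beta_A$ is a subrepresentation of $Z$.

\begin{lem}\label{l-scrollar}
If $h^0(A)=q+1$ and $h^0(L-A)\ge n$, then $eZ_A\subset K_{p,q}(X_A)$.
\end{lem}

\begin{proof}
Let $\gamma\in eZ_A$. It is symmetric in the last $q+1$ variables
$x_0,\dots,x_q$. So it is a sum of elements $\beta_A(u\otimes t)$ with $u$
alternating in the last $q+1$ factors. Let $v_0,\dots,v_q$ be a basis of
$H^0(A)$. By Laplace expansion $\gamma$ is a sum of terms
\[
  \varphi(z_1,\dots,z_{p-1})\cdot
  \det\bigl(v_j(x_i)\bigr)\det\bigl(t_j(x_i)\bigr),
  \qquad t_0,\dots,t_q\in H^0(L-A).
\]
Up to a constant, the product of the two determinants is the symmetric tensor
belonging to the minor $\det(v_it_j)\in S^{q+1}W$. Hence $\gamma$ lies in
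$W^{\otimes(p-1)}\otimes I(X_A)_{q+1}$. It also lies in $eW^{\otimes n}$, and
the intersection of these two spaces is $K_{p,q}(X_A)$.
\end{proof}

\begin{lem}\label{l-existence}
Let $C$ be a Petri curve and $s\ge0$. If $\rho\ge0$, then $K_{p,q}$ contains a
nonzero scrollar syzygy. If $\rho<0$ and $L$ is general, it contains none.
\end{lem}

\begin{proof}
If $\rho\ge0$, a general $A\in W^q_d$ has $h^0(A)=q+1$ and
$h^0(L-A)\ge\chi(L-A)=n$.

Let $\rho<0$, and suppose that $h^0(A)=q+1$ and $h^0(L-A)\ge n$. Then
$\deg A=d+j$ with $j\ge1$, and $h^1(L-A)\ge j$. So $A$ and $L-A$ lie in
Brill--Noether loci of dimension at most $\rho+j(q+1)$ and $g-nj$ respectively.
Since $n\ge q+1$, the sum of these numbers is less than $g$. Only finitely many
$j$ can occur, so $L$ is not general.
\end{proof}

\section{The Poincar\'e line bundle}\label{s-poincare}

Let $J=\Pic^d(C)$. Fix a point $o\in C$, and let $\sA$ be the Poincar\'e bundle
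on $C\times J$ which is trivial on $\{o\}\times J$. For $x\in C$ let
$\sA_x=\sA|_{\{x\}\times J}$, and extend this multiplicatively to divisors.
Then $\sA_D\in\Pic^0(J)$ depends only on the class of $D$. If $\deg D=0$, it is
trivial only for $D\sim0$.

Let $\pi$ denote the projection along $C$, and put
\[
  \sR=R\pi_*\sA=[E^0\to E^1],\qquad
  \sQ=\sR^*\cong R\pi_*(K_C\otimes\sA^{-1})[1].
\]
Here $E^0$ and $E^1$ are vector bundles on $J$ in degrees $0$ and $1$, with
$\rank E^1-\rank E^0=s$. For a line bundle $B$ on $C$ let
\[
  \Theta_B=\bigl(\det R\pi_*(B\otimes\sA^{-1})\bigr)^{-1}.
\]
If $\deg B=d+g-1$, this is the line bundle of the theta divisor
$\{A\mid h^0(B-A)>0\}$. Since $\Theta_{B+x}\cong\Theta_B\otimes\sA_x$, every
$\Theta_B$ is a principal polarization. Moreover
$\Theta_{K_C}\cong(\det\sR)^{-1}$. Writing $\Theta=\Theta_L$ we get
\begin{equation}\label{e-theta}
  \Theta\otimes\det\sR\cong\sA_\xi .
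\end{equation}

The fibre of $\sQ$ at $A$ has cohomology in degrees $-1$ and $0$ only, and its
cohomology in degree $0$ is $H^0(A)^*$. So a class in
$H^0(J,\Theta\otimes\sQ^{\otimes n})$ has a {\sl value} at $A$, which is a
linear form on $H^0(A)^{\otimes n}\otimes\Theta^{-1}|_A$. If $L-A$ is
nonspecial, then $\Theta^{-1}|_A=\Lambda^nH^0(L-A)$.

\begin{prop}\label{p-fourier}
There are isomorphisms
\[
  \Phi\colon H^i(C^n,\sL)^*\to H^{-i}(J,\Theta\otimes\sQ^{\otimes n}),
\]
which are $\Sn$-equivariant up to the sign character. For $\lambda\in Z^*$ the
value of $\Phi(\lambda)$ at $A$ is $\lambda\circ\beta_A$ if $L-A$ is
nonspecial, and is zero otherwise.
\end{prop}

\begin{proof}
Let $\sD\subset C\times C^n$ be the universal divisor of degree $n$, and let
$\sA_i$ be the pullback of $\sA$ to $C^n\times J$ by the $i$-th projection. On
$C^n\times J$ we have the triangle
\[
  R\pi_*\bigl(L\otimes\sA^{-1}(-\sD)\bigr)\to R\pi_*(L\otimes\sA^{-1})\to
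  \pi_*\bigl(L\otimes\sA^{-1}|_{\sD}\bigr).
\]
The third term is a vector bundle with determinant
$\sL\otimes\bigotimes_i\sA_i^{-1}$. The first term has rank zero. So its inverse
determinant
\[
  \sM=\sL\otimes\Theta\otimes\textstyle\bigotimes_i\sA_i^{-1}
\]
has a canonical section $\vartheta$, which vanishes exactly where
$h^0(L-A-\sum x_i)>0$.

If $L-A$ is special, $\vartheta$ vanishes on $C^n\times\{A\}$. If $L-A$ is
nonspecial, then $\vartheta$ restricts on $C^n\times\{A\}$ to the determinant of
the evaluation map, that is, to
$t_1\wedge\dots\wedge t_n\mapsto\det(t_j(x_i))$. In particular $\vartheta$ is
alternating. Multiplication by $\vartheta$ and the K\"unneth formula give a
morphism
\begin{equation}\label{e-beta}
  \beta\colon\sR^{\otimes n}\otimes\Theta^{-1}\to R\Gamma(C^n,\sL)\otimes\sO_J,
\end{equation}
equivariant up to sign. On $H^0$ of the fibre at $A$ it induces $\beta_A$ or
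zero, according to the two cases. Let $\Phi$ be the map on cohomology induced by
the dual of $\beta$. It remains to see that $\Phi$ is an isomorphism.

By Serre duality along $C^n$, the map $\Phi$ is induced by multiplication by
$\vartheta$,
\[
  R\Gamma(C^n,\omega_{C^n}\otimes\sL^{-1})[n]\to
  R\Gamma(C^n\times J,\omega_{C^n}\otimes\sL^{-1}\otimes\sM)[n].
\]
On each fibre $\{(x_1,\dots,x_n)\}\times J$ the bundle $\sM$ is the principal
polarization $\Theta_{L-\sum x_i}$, and $\vartheta$ is a nonzero section of it.
By base change, $\vartheta$ identifies $\sO_{C^n}$ with the derived direct image
of $\sM$ on $C^n$. So the displayed map is an isomorphism.
\end{proof}

Every error term in the next sections will contain a factor $\det\sR$. This
factor cancels or reverses the positivity of $\Theta$.

\begin{lem}\label{l-jacobian}
Let $M=\Theta\otimes(\det\sR)^l\otimes\sQ^{\otimes a}\otimes\sR^{\otimes b}$
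with $a,b\ge0$.
\begin{enumerate}
\item If $l\ge2$, then $H^i(J,M)=0$ for $i<g-a$.
\item If $l=1$, $a-b=\deg\xi$ and $L$ separates $a$ points, then $H^i(J,M)=0$
for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By the K\"unneth formula, $H^i(J,M)$ is the cohomology in degree $i+a$ of a line
bundle on $C^a\times C^b\times J$. A point of $C^a\times C^b$ gives effective
divisors $D$ and $D'$ of degrees $a$ and $b$. By \eqref{e-theta} the restriction
of the line bundle to the corresponding copy of $J$ is
\[
  (\det\sR)^{l-1}\otimes\sA_{\xi-D+D'} .
\]
For $l\ge2$ this is the inverse of an ample bundle, so it has cohomology only in
degree $g$. The Leray spectral sequence gives (1).

In case (2) the class $\xi-D+D'$ has degree zero. It is nontrivial, since
otherwise $L-D=K_C-D'$ would be special. A nontrivial element of $\Pic^0(J)$ has
no cohomology, and (2) follows.
\end{proof}

\section{Flags of sections}\label{s-flags}

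In this section we assume:
\begin{itemize}
\item[$(*)$] $C$ is a Petri curve, $\deg L\le 2g+q-1$, $\rho\ge0$, and $L$
separates $p+2q-1$ points.
\end{itemize}
By \eqref{e-degree} this implies $s\ge p-1\ge0$.

Let $F_0=J$. For $1\le j\le q+1$ let
\[
  F_j=\{(A,\ U_1\subset\dots\subset U_j\subset H^0(A))\mid \dim U_i=i\}
\]
be the bundle of complete flags of the universal linear series on $G^{j-1}_d$.
It is smooth of pure dimension $g-j(s+j)+\binom j2$. We omit pullbacks from the
notation. On $F_j$ we have the subbundles $U_i\subset E^0$, the line bundles
$\sT_i=(U_i/U_{i-1})^{-1}$ for $1\le i\le j$, and the complexes
\[
  \sR_j=[E^0/U_j\to E^1],\qquad \sQ_j=\sR_j^* ,
\]
where $U_0=0$. For a vector $\alpha=(\alpha_1,\dots,\alpha_j)$ of nonnegative
integers we write $\sT^\alpha=\bigotimes\sT_i^{\alpha_i}$ and
$|\alpha|=\sum\alpha_i$.

Let $\pi_j\colon F_{j+1}\to F_j$ be the projection. Inside the bundle of lines
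in $E^0/U_j$, the variety $F_{j+1}$ is the zero scheme of
$\sT_{j+1}^{-1}\to E^1$. It has codimension $\rank E^1$, because
$\dim F_{j+1}=\dim F_j-(s+j+1)$. Lemma \ref{l-push} in the appendix therefore
gives, for $a\ge0$, a triangle
\begin{equation}\label{e-triangle}
  S^a\sQ_j\to R\pi_{j*}\sT_{j+1}^a\to
  \sC_j(a):=\det\sR_j\otimes S^{s+j-a}\sR_j\,[s+j+1].
\end{equation}

We say that a complex is {\sl built from} a collection of complexes if it is
obtained from them by finitely many extensions and direct summands in the
derived category. Shifts are not allowed. If $H^i$ vanishes for all members of
the collection, it vanishes for every complex built from them.

\begin{lem}\label{l-built}
On $F_j$ the following holds.
\begin{enumerate}
\item $S^a\sQ_j$ and $\Lambda^a\sQ_j$ are built from the complexes
\[
  \sQ^{\otimes(a-t)}\otimes\sT^\alpha[-t],\qquad |\alpha|=t\le a .
\]
\item $\sC_j(a)$ is built from the complexes
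\[
  \det\sR\otimes\sR^{\otimes(s-a+t)}\otimes\sT^\alpha[s+2j+1-t],
  \qquad |\alpha|=t\le j,\quad s-a+t\ge0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The triangle $U_j^*[-1]\to\sQ_j\to\sQ$ shows that $\sQ_j$ is built from $\sQ$
and the $\sT_i[-1]$. Both complexes in (1) are direct summands of
$\sQ_j^{\otimes a}$, which proves (1).

The complex $\sR_j$ is quasi-isomorphic to $[U_j\to E^0\to E^1]$, which contains
$\sR$ with quotient $U_j[1]$. So $S^b\sR_j$ is built from the complexes
$S^{b-k}\sR\otimes\Lambda^kU_j[k]$ with $0\le k\le j$. Furthermore
\[
  \det\sR_j\otimes\Lambda^kU_j=\det\sR\otimes\Lambda^{j-k}U_j^*,
\]
and $\Lambda^tU_j^*$ is filtered by line bundles $\sT^\alpha$ with $|\alpha|=t$.
Put $b=s+j-a$ and $t=j-k$ to obtain (2).
\end{proof}

\begin{defn}
A {\sl monomial} on $F_j$ is an expression
\[
  M=\Theta\otimes(\det\sR)^l\otimes\sQ^{\otimes a}\otimes\sR^{\otimes b}
    \otimes\sT^\alpha,\qquad l\ge1 .
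\]
Its {\sl size} and its {\sl cost} are
\[
  |M|=a+|\alpha|,\qquad c(M)=a+\sum_{i=1}^j\max\{\alpha_i,\ s+2i-1\}.
\]
It is {\sl admissible} if $l\ge2$, or if
\[
  l=1,\qquad |M|-b=\deg\xi,\qquad |M|\le p+2q-1 .
\]
\end{defn}

Tensoring with $\sT^{\alpha'}$ raises the cost by at most $|\alpha'|$.

\begin{prop}\label{p-vanishing}
If $M$ is an admissible monomial on $F_j$, then $H^i(F_j,M)=0$ for $i<g-c(M)$.
\end{prop}

\begin{proof}
For $j=0$ this is Lemma \ref{l-jacobian}. Assume the claim on $F_j$. Write an
admissible monomial on $F_{j+1}$ as $M=M'\otimes\sT_{j+1}^m$, with $M'$ a
monomial on $F_j$. Then
\[
  c(M)=c(M')+\max\{m,\ s+2j+1\}.
\]
By \eqref{e-triangle} and Lemma \ref{l-built}, $R\pi_{j*}M$ is built from
complexes of two kinds.

The first kind is $N[-t]$, where
$N=M'\otimes\sQ^{\otimes(m-t)}\otimes\sT^\alpha$ and $|\alpha|=t\ge0$. The
monomials $N$ and $M$ have the same $l$, the same $b$ and the same size, so $N$
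is admissible. Since $c(N)\le c(M')+m\le c(M)$, the complex $N[-t]$ has no
cohomology in degrees below $g-c(M)$.

The second kind is $N[s+2j+1-t]$, where
$N=M'\otimes\det\sR\otimes\sR^{\otimes(s-m+t)}\otimes\sT^\alpha$ and
$|\alpha|=t$. Here $N$ has $l\ge2$, so it is admissible, and $c(N)\le c(M')+t$.
So the shifted complex has no cohomology in degrees below
\[
  g-c(M')-t-(s+2j+1-t)\ \ge\ g-c(M).\qedhere
\]
\end{proof}

For a complex $\sP$ of vector bundles and integers $m\ge1$, $k\ge0$, define the
hook complex $S_{m,k}\sP$ by the exact Koszul sequence
\begin{equation}\label{e-hook}
  0\to S_{m,k}\sP\to S^m\sP\otimes\Lambda^k\sP\to
  S^{m+1}\sP\otimes\Lambda^{k-1}\sP\to\dots\to S^{m+k}\sP\to0 .
\end{equation}
It is the direct summand of $\sP^{\otimes(m+k)}$ defined by a primitive
idempotent of type $(m,1^k)$. In particular $S_{1,k}\sP\cong\Lambda^{k+1}\sP$.
Put
\[
  \sG_0=\Theta\otimes S_{p,q}\sQ,\qquad
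  \sG_j=\Theta\otimes\sT^{(\mu_1,\dots,\mu_j)}\otimes\Lambda^{q+1-j}\sQ_j
  \quad(1\le j\le q+1).
\]
So $\sG_j$ is a complex on $F_j$, and $\sG_{q+1}=\Theta\otimes\sT^\mu$ is a line
bundle. We can now prove the main result of this section.

\begin{thm}\label{t-flags}
There is a morphism of complexes from the pullback of $\sG_0$ to $\sG_{q+1}$
such that the induced map
\[
  H^i(J,\sG_0)\to H^i(F_{q+1},\Theta\otimes\sT^\mu)
\]
is injective for $i\le\rho$ and bijective for $i<\rho$.
\end{thm}

\begin{proof}
Fix $0\le j\le q$, and put $m=\mu_{j+1}$, $k=q-j$, $\sT=\sT_{j+1}$ and
$\mu'=(\mu_1,\dots,\mu_j)$. Then $|\mu'|+m+k=n$, and
\[
  \sG_j=\Theta\otimes\sT^{\mu'}\otimes S_{m,k}\sQ_j,\qquad
  \sG_{j+1}=\Theta\otimes\sT^{\mu'}\otimes\sT^m\otimes\Lambda^k\sQ_{j+1}.
\]
On $F_{j+1}$ we have the exact sequence of complexes
$0\to\sQ_{j+1}\to\sQ_j\to\sT\to0$. It gives the exact sequence
\[
  0\to\sT^m\otimes\Lambda^k\sQ_{j+1}\to\sT^m\otimes\Lambda^k\sQ_j\to
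  \sT^{m+1}\otimes\Lambda^{k-1}\sQ_j\to\dots\to\sT^{m+k}\to0 .
\]
The maps $S^a\sQ_j\to\sT^a$ define a morphism from \eqref{e-hook}, taken for
$\sP=\sQ_j$, to this sequence. We obtain a morphism
$\pi_j^*\sG_j\to\sG_{j+1}$. By \eqref{e-triangle} the cone of its adjoint
$\sG_j\to R\pi_{j*}\sG_{j+1}$ is built from the complexes
\[
  \Theta\otimes\sT^{\mu'}\otimes\Lambda^{k-h}\sQ_j\otimes\sC_j(m+h)\,[-h],
  \qquad 0\le h\le k .
\]
It suffices to show that these have no cohomology in degrees below $\rho$. The
theorem then follows by composing the morphisms for $j=0,\dots,q$.

By Lemma \ref{l-built} these complexes are built from the complexes
$N[s+2j+1-t-t'-h]$, where
\[
  N=\Theta\otimes\det\sR\otimes\sQ^{\otimes(k-h-t')}\otimes
    \sR^{\otimes(s-m-h+t)}\otimes\sT^{\mu'+\alpha+\alpha'},
\]
$|\alpha|=t\le j$ and $|\alpha'|=t'$. The size of $N$ is $n-m-h+t$. Hence
\[
  |N|-(s-m-h+t)=n-s=\deg\xi,\qquad |N|\le n-1+q=p+2q-1,
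\]
and $N$ is admissible. Since $p\le s+1$, we have $\mu_i\le s+2i-1$ for all $i$.
Therefore
\[
  c(N)\le(k-h-t')+\sum_{i=1}^j(s+2i-1)+t+t'\le k+j(s+j)+t .
\]
By Proposition \ref{p-vanishing} the shifted complex has no cohomology in
degrees below
\[
  g-k-j(s+j)-(s+2j+1)=g-(q-j)-(j+1)(s+j+1).
\]
As $s\ge0$, the right hand side decreases with $j$. For $j=q$ it equals $\rho$.
\end{proof}

\section{The geometric syzygy conjecture for $\Sec_q$}\label{s-main}

We now combine the results of the last four sections.

\begin{thm}\label{t-main}
Let $C$ be a Petri curve, and let $L$ be a line bundle which separates $p+2q-1$
points and satisfies
\[
  2g+p+2q-1-\frac g{q+1}\ \le\ \deg L\ \le\ 2g+q-1 .
\]
Then $K_{p,q}=eZ$. This space is spanned by the syzygies of the scrolls $X_A$
with $\deg A=d$, $h^0(A)=q+1$ and $h^0(L-A)=p+q$.
\end{thm}

\begin{proof}
The hypotheses are those of $(*)$. Let $Z'\subset Z$ be the sum of the $Z_A$
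over all $A$ as in the statement. Let $Y=(Z/Z')^*\subset Z^*$; this is a
subrepresentation. Write $S_{p,q}\sQ=f\sQ^{\otimes n}$ with a primitive
idempotent $f$ of type $\mu$.

Take $\lambda\in Y$. By Proposition \ref{p-fourier} the value of $\Phi(\lambda)$
vanishes at every $A\in J$ with $h^0(A)=q+1$, whether $L-A$ is special or not.
The same is then true for the class $f\Phi(\lambda)\in H^0(J,\sG_0)$. Its image
in $H^0(F_{q+1},\Theta\otimes\sT^\mu)$ is a section of a line bundle which
vanishes at all points with $U_{q+1}=H^0(A)$. These points are dense in
$F_{q+1}$, because the incomplete series form a subset of $G^q_d$ of dimension
at most $\dim G^{q+1}_d+q+1<\rho$. Since $F_{q+1}$ is reduced, the section is
zero. As $\rho\ge0$, Theorem \ref{t-flags} gives $f\Phi(\lambda)=0$.

Thus $\Phi(Y)$ contains no irreducible representation of type $\mu$. Since
$\Phi$ is equivariant up to sign, $Y$ contains none of type $\nu$.
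Representations of $\Sn$ are self-dual, so $e(Z/Z')=0$. By Lemmas \ref{l-KZ} and
\ref{l-scrollar} we conclude that
\[
  K_{p,q}\subset eZ=eZ'=\sum_A eZ_A\subset\sum_AK_{p,q}(X_A)\subset K_{p,q}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-intro}]
A general line bundle of degree at least $g+3$ is very ample and nonspecial. The
statements about the existence of scrollar syzygies are Lemma \ref{l-existence}.
It remains to check that for $\rho\ge0$ a general $L$ separates $m=p+2q-1$
points.

If it does not, then $\xi=D-D'$ with effective divisors $D$ and $D'$ of degrees
$m$ and $m-\deg\xi=s+q-1$. Since $p\le s+1$, such classes form a family of
dimension at most
\[
  p+s+3q-2\le 2s+3q-1<(q+1)(s+q+1)\le g .
\]
So Theorem \ref{t-main} applies to a general $L$.
\end{proof}

\begin{example}
Below the threshold there may well be linear syzygies. A general curve of genus
$7$ and degree $12$ in $\PZ^5$ lies on at least $21-18=3$ independent quadrics.
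Here $\rho=-1$ for $p=q=1$, so no nonzero quadric through the curve is scrollar.
\end{example}

\section{The map $\psi$}\label{s-psi}

We keep the hypotheses $(*)$. Let $U$ be the universal bundle of rank $q+1$ on
$G=G^q_d$. Let $e'$ be the image of $e$ under $w\mapsto\sgn(w)w$, which is a
primitive idempotent of type $\mu$. The last syzygies of the scrolls $X_A$ fit
together to the vector bundle
\[
  \sK=e'U^{\otimes n}\otimes\Theta^{-1}\cong
      S^{p-1}U\otimes\det U\otimes\Theta^{-1}.
\]
The morphism \eqref{e-beta} induces a map
$\sK\to eZ\otimes\sO_G=K_{p,q}\otimes\sO_G$. Following \cite{BH} we twist by
$\omega_G$, take top cohomology and apply the trace. This gives
\[
  \psi\colon H^\rho(G,\sK\otimes\omega_G)\to K_{p,q}.
\]
In \cite{BH} the corresponding map for an elliptic curve is surjective, and its
kernel consists of the linear syzygies of the next secant variety. In our range
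there is no kernel once $G$ has positive dimension.

\begin{thm}\label{t-psi}
The map $\psi$ is surjective. If $\rho\ge1$, it is an isomorphism, and so
\[
  K_{p,q}^*\cong H^0\bigl(G^q_d,\ S^{p-1}U^*\otimes\det U^*\otimes\Theta\bigr).
\]
\end{thm}

\begin{proof}
By Serre duality the transpose of $\psi$ is the natural map
$K_{p,q}^*\to H^0(G,\sK^*)$. An element of its kernel vanishes on $eZ_A$ for all
$A$ as in Theorem \ref{t-main}. These spaces span $K_{p,q}$, so the transpose is
injective.

By Theorem \ref{t-main} and Proposition \ref{p-fourier} we have
\begin{equation}\label{e-dim}
  \dim K_{p,q}=\dim eZ=\dim H^0(J,\sG_0).
\end{equation}
If $\rho\ge1$, this equals $h^0(F_{q+1},\Theta\otimes\sT^\mu)$ by Theorem
\ref{t-flags}. By the Borel--Weil theorem the direct image of
$\Theta\otimes\sT^\mu$ on $G$ is $\sK^*$. So the two spaces have the same
dimension.
\end{proof}

We also obtain the Betti numbers. We write $[t^au^b]$ for the coefficient of
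$t^au^b$ in a power series.

\begin{cor}\label{c-betti}
Under the hypotheses of Theorem \ref{t-main},
\[
  \dim K_{p,q}=\sum_{i=0}^q(-1)^i\,[t^{p+i}u^{q-i}]\,
  \Bigl(\frac{1-t}{1+u}\Bigr)^{s}
  \Bigl(1+\frac t{1-t}+\frac u{1+u}\Bigr)^{g}.
\]
\end{cor}

\begin{proof}
The group $H^i(J,\sG_0)$ vanishes for $i>0$ by Proposition \ref{p-fourier}, and
for $i<0$ by Theorem \ref{t-flags}. By \eqref{e-dim} and \eqref{e-hook} we get
\[
  \dim K_{p,q}=\sum_{i=0}^q(-1)^i
  \chi(\Theta\otimes S^{p+i}\sQ\otimes\Lambda^{q-i}\sQ).
\]
Let $\theta=c_1(\Theta)$. Then $\ch\sR=-s-\theta$ \cite[Ch.~VIII, \S2]{ACGH}. So
the $k$-th Adams operation of $\sQ$ has Chern character $-s+k\theta$, and
Newton's identities give
\[
  \sum_a\ch(S^a\sQ)t^a=(1-t)^s\exp\frac{t\theta}{1-t},\qquad
  \sum_b\ch(\Lambda^b\sQ)u^b=(1+u)^{-s}\exp\frac{u\theta}{1+u}.
\]
The formula follows from Riemann--Roch on $J$ and $\int_J\exp(x\theta)=x^g$.
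\end{proof}

\begin{example}
Let $C\subset\PZ^{10}$ be a general curve of genus $9$ and degree $19$, and take
$p=1$ and $q=2$. Then $d=8$ and $s=\rho=0$. The variety of secant lines lies on
$84-72+9=21$ independent cubics. Each of the $42$ nets of degree $8$ on $C$
gives the determinant of a $3\times3$ matrix, and these determinants span the
space of cubics.
\end{example}

\section{The geometric syzygy conjecture for paracanonical curves}\label{s-para}

A paracanonical curve of level $\ell\ge2$ is a curve embedded by $K_C+\eta$,
where $\eta$ is a line bundle of order $\ell$. For $\ell=2$ these are the
Prym-canonical curves. The pairs $(C,\eta)$ form an irreducible moduli space,
which is finite over the moduli space of curves; see \cite{CEFS}. Since $\eta$
is not a general line bundle, we use the explicit hypothesis of Theorem
\ref{t-main}. It is verified by a standard degeneration.

\begin{lem}\label{l-torsion}
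If $(C,\eta)$ is general of level $\ell$ and $2m<g$, then $K_C+\eta$ separates
$m$ points.
\end{lem}

\begin{proof}
We must show that $\eta$ is not a difference of two effective divisors of degree
$m$. This is an open condition, so one example suffices.

Let $C_0$ be a smooth rational curve with $g$ elliptic tails. Let $\eta_0$ be a
line bundle of multidegree zero which has order $\ell$ on every tail. Choose a
smoothing of $C_0$ over $\CZ[[t]]$ with regular total space. As $C_0$ is of
compact type, $\eta_0$ extends to a line bundle $\eta$ of order $\ell$.

Suppose that $\eta=\sO(D-D')$ on the geometric generic fibre, with $D$ and $D'$
effective of degree $m$. Make a finite base change over which the points of $D$
and $D'$ are defined, and resolve the total space by inserting chains of
rational curves at the nodes. The $2m$ points extend to sections, and $\eta$
differs from the extension of $\sO(D-D')$ by a vertical divisor. Since $2m<g$,
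some tail meets none of the sections. On this tail $\eta_0$ is a multiple of the
node. It has degree zero, so it is trivial there, a contradiction.
\end{proof}

\begin{cor}
Let $C\subset\PZ^{g-2}$ be a general paracanonical curve of level $\ell\ge2$. If
\[
  g\ge(q+1)(p+2q+1),
\]
then the space $K_{p,q}$ of linear syzygies of $\Sec_q$ is spanned by scrollar
syzygies. Its dimension is given by Corollary \ref{c-betti} with $s=p+q$.
\end{cor}

\begin{proof}
The curve $C$ is Petri. We have $\deg\xi=0$, so $s=p+q$ and the assumption says
that $\rho\ge0$. It also implies $2(p+2q-1)<g$. By Lemma \ref{l-torsion},
Theorem \ref{t-main} applies.
\end{proof}

\begin{example}
A general Prym-canonical curve of genus $10$ has $42$ pencils of degree $6$. The
linear relations among its quadrics form a space $K_{2,1}$ of dimension
$126-84=42$. It is spanned by the relations of the $2\times3$ matrices belonging
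to these pencils.
\end{example}

\begin{rem}
If $\eta$ is trivial, then $L-D=K_C-D$ is special for every effective divisor
$D$, and Lemma \ref{l-jacobian}(2) fails. This is why canonical curves are not
covered.
\end{rem}

\section{Appendix}

The following lemma underlies the usual construction of the Eagon--Northcott
complexes. A general version is \cite[Theorem 5.6]{Jiang1}.

\begin{lem}\label{l-push}
Let $\sP=[V^0\to V^1]$ be a complex of vector bundles in degrees $0$ and $1$ on
a smooth variety $X$, and let $r=\rank V^1-\rank V^0$. Let $\PZ$ be the bundle
of lines in $V^0$. Assume that the zero scheme $X'\subset\PZ$ of
$\sO(-1)\to V^1$ has codimension $\rank V^1$, and let $\tau\colon X'\to X$ be the
projection. Then for $a\ge0$ there is a triangle
\[
  S^a(\sP^*)\to R\tau_*\sO_{X'}(a)\to\det\sP\otimes S^{r-a}\sP\,[r+1],
\]
whose first map is adjoint to the natural map $\tau^*S^a(\sP^*)\to\sO_{X'}(a)$.
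\end{lem}

\begin{proof}
Let $v_i=\rank V^i$. On $\PZ$ the sheaf $\sO_{X'}(a)$ is resolved by the Koszul
complex, which has $\Lambda^i(V^1)^*\otimes\sO(a-i)$ in degree $-i$.

The terms with $i\le a$ form a subcomplex. They have no higher direct images,
and their direct images $\Lambda^i(V^1)^*\otimes S^{a-i}(V^0)^*$ form the
complex $S^a(\sP^*)$. This gives the first map.

The terms of the quotient complex have direct images only in degree $v_0-1$. For
$i=v_1-k$, relative duality identifies this direct image with
\[
  \det V^0\otimes(\det V^1)^{-1}\otimes\Lambda^kV^1\otimes S^{r-a-k}V^0 .
\]
It sits in total degree $-i+v_0-1=k-r-1$. The Koszul complex is self-dual, so up
to sign the differentials are the transposes of those of $S^{r-a}(\sP^*)$. In
characteristic zero the resulting complex is $\det\sP\otimes S^{r-a}\sP\,[r+1]$.
\end{proof}

\end{document}
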